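# Sharp decay of correlations and resonances for the Rauzy–Veech–Zorich induction map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bufetov proved stretched-exponential decay of correlations for the Rauzy–Veech–Zorich map. Avila and Bufetov improved this to exponential decay with an unspecified exponent. We determine the optimal exponent for every Rauzy class and every sufficiently small Hölder exponent, with upper and lower bounds that agree up to a constant factor. For every Hölder exponent, we prove a finite resonance expansion whose remainder has an explicit rate.

## 1. Results

Fix a Rauzy class $\mathcal R$ on $d\ge2$ intervals, and let $\mathcal G$ be the Rauzy–Veech–Zorich map. Write $|\cdot|$ for the $\ell^1$ norm. As in [B], we study $T=\mathcal G^2$ on
$$X=\Delta^+=\bigsqcup_{\pi\in\mathcal R}X_\pi,\qquad X_\pi=\{\lambda\in\mathbb R_+^d:\ |\lambda|=1,\ \lambda_{\pi^{-1}d}>\lambda_d\}.$$
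Let $\nu$ be Zorich's invariant measure, normalized on $X$. It is mixing for $T$ [B].

Let $D$ be the Hilbert metric of the simplex. For $0<\alpha\le1$, the space $H_\alpha$ has norm
$$\|\phi\|_\alpha=\|\phi\|_{L^1(\nu)}+\sup\Big\{\frac{|\phi(x)-\phi(y)|}{D(x,y)^\alpha}:\ x,y\text{ in the same }X_\pi,\ 0<D(x,y)\le1\Big\}.$$
By (3) below, replacing $L^1$ by any $L^p$ with $p<\infty$ gives an equivalent norm. So this is the norm used in [B]. Put
$$\operatorname{Cor}_n(\phi,\psi)=\int\phi\cdot\psi\circ T^n\,d\nu-\int\phi\,d\nu\int\psi\,d\nu,$$
$$\mathcal C_n(\alpha,q)=\sup\{|\operatorname{Cor}_n(\phi,\psi)|:\ \|\phi\|_\alpha\le1,\ \|\psi\|_{L^q(\nu)}\le1\}.$$

### Previous results

The main theorem of [B] is $\mathcal C_n(\alpha,2)\le C\exp(-\delta n^{1/6})$. The best bound I know of for general Rauzy classes is that of Avila and Bufetov [AB]:
$$\mathcal C_n(\alpha,2)\le Ce^{-\delta n}\quad\text{for some unspecified }\delta>0.$$
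Spectral gaps are known for induced maps of $\mathcal G$; see [ANT] and the work of Morita and Pollicott cited there.

For the Teichmüller flow, exponential mixing is due to Avila, Gouëzel and Yoccoz [AGY], and an expansion of correlations to Avila and Gouëzel [AG]. That expansion uses the $SL(2,\mathbb R)$ action. It concerns Teichmüller time rather than the number of induction steps.

### New results

The inverse branches of $T^n$ are indexed by words $w$ of length $n$ (see §2). Let $a_w$ be the sum of the entries of the renormalization matrix $A_w$. Define
$$Z_n(\alpha)=\sum_{|w|=n}a_w^{-d-2\alpha},\qquad \Lambda(\alpha)=-\lim_{n\to\infty}\frac1n\log Z_n(\alpha).$$
The limit exists by §6, and $\Lambda(\alpha)\ge(4\log 2)\alpha/d$ by Lemma 1. Let $\theta_1>0$ be the top Lyapunov exponent of the Zorich cocycle, per step of $\mathcal G$ [Z].

**Theorem A (the optimal rate).** *Let $1<q\le\infty$.*

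1. *For every $\alpha\in(0,1]$ there is $c>0$ with $\mathcal C_n(\alpha,q)\ge cZ_n(\alpha)$ for all $n\geq1$.*
2. *There is $\alpha_0=\alpha_0(\mathcal R,q)>0$ such that, for each $\alpha\in(0,\alpha_0]$, there are $c,C>0$ with*
$$c\,e^{-n\Lambda(\alpha)}\le\mathcal C_n(\alpha,q)\le C\,e^{-n\Lambda(\alpha)}\qquad(n\ge1).$$
3. *As $\alpha\to0$, we have $\Lambda(\alpha)=4\theta_1\alpha+o(\alpha)$.*

**Theorem B (resonance expansion).** *Let $0<\alpha\le1$, $1<q\le\infty$, and*
$$2^{-(1-1/q)\min(4\alpha,1)/d}<r<1.$$
*There are finitely many complex numbers $\mu_j$ with $r<|\mu_j|<1$, integers $k_j\ge0$, and bounded finite-rank bilinear forms $\Phi_j$ on $H_\alpha\times L^q(\nu)$ such that*
$$\Big|\operatorname{Cor}_n(\phi,\psi)-\sum_j n^{k_j}\mu_j^n\,\Phi_j(\phi,\psi)\Big|\le Cr^n\|\phi\|_\alpha\|\psi\|_{L^q(\nu)}\qquad(n\ge1).$$
*No finite-rank expansion of this form holds with $r<e^{-\Lambda(\alpha)}$.*

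Theorem A also gives a sharp decorrelation time for Lipschitz observables.

**Corollary C.** *Fix $b>0$ and put $n=\lfloor b\log L\rfloor$. Consider the supremum of $|\operatorname{Cor}_n(\phi,\psi)|$ over $L$-Lipschitz $\phi$ with $|\phi|\le1$, and over $\|\psi\|_{L^2(\nu)}\le1$. As $L\to\infty$, it tends to zero if $b>1/(4\theta_1)$, and stays bounded away from zero if $b<1/(4\theta_1)$.*

I do not estimate $\alpha_0$ or locate the $\mu_j$. Some restriction on $\alpha$ in Theorem A(2) is necessary. For $d=2$, the map $T$ is the square of the Gauss map. There $e^{-\Lambda(1)}=(0.1994\ldots)^2$ is smaller than the squared Gauss–Kuzmin–Wirsing constant $(0.3036\ldots)^2$.

### Method

Approximating observables by constants on cylinders costs a power of the cylinder diameter, which is governed by the slowest expansion of $T$. Theorem A shows that the true rate is governed by the fastest expansion, $4\theta_1$.

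The reason is that each inverse branch smooths a function strongly in certain directions, and these sets of directions are disjoint for different branches. We exploit this with the argument of the velocity averaging lemma [GLPS]. Related Sobolev estimates in dynamics appear in [AGT] and [DD]. Noncompactness is handled by the operator renewal equations of Sarig [S] and Gouëzel [G].

Constants in $\lesssim$ and $\asymp$ never depend on times, words or observables.

## 2. Preliminaries

### Words

Call the Rauzy move performed on $X$ type $+$, and the other move type $-$. A *syllable* is a Rauzy path consisting of one or more arrows of type $+$, followed by one or more arrows of type $-$. A *word* $w$ of length $n=|w|$ is a path made of $n$ syllables. It goes from a vertex $s(w)$ to a vertex $e(w)$. There is one empty word at each vertex, and all concatenations are understood to be admissible.

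The matrices $A_w$ are nonnegative and unimodular, and $A_{uv}=A_uA_v$. The map
$$t_w(\lambda)=A_w\lambda/|A_w\lambda|$$
is an inverse branch of $T^n$. It sends $X_{e(w)}$ onto a cylinder $[w]\subset X_{s(w)}$, has Jacobian $|A_w\lambda|^{-d}$, and does not expand $D$. The cylinders of a given length partition $X$ modulo a null set.

Both Rauzy operations permute the finite set $\mathcal R$. By traversing full cycles, one realizes either operation, and also the identity, by a single syllable. Hence there is $\ell$ such that any two vertices are joined by a word of length $\ell$.

We extend densities on $X$ homogeneously with degree $-d$, and cutoff functions with degree $0$. The transfer operator of $T$ with respect to Lebesgue measure is then
$$P^nf(\lambda)=\sum_{|w|=n,\ e(w)=\pi}f(A_w\lambda),\qquad\lambda\in X_\pi .$$

### Suspension cones

We recall the construction of Veech [V] and Zorich [Z]; see also [B] and [AGY, §3]. Let
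$$\Theta_\pi=\Big\{\tau\in\mathbb R^d:\ \sum_{j\le k}\tau_j>0>\sum_{\pi j\le k}\tau_j\ \text{ for }1\le k<d\Big\},\qquad h_\pi(\tau)_i=\sum_{j<i}\tau_j-\sum_{\pi j<\pi i}\tau_j .$$
On $\Theta_\pi$ the vector $h_\pi(\tau)$ is positive, and $|h_\pi(\tau)|$ bounds the absolute value of every partial sum in the definition. Since $\pi d\ne d$, it follows that $|\tau|\asymp|h_\pi(\tau)|$.

For an arrow $e:\pi\to\pi'$ we have
$$A_e^{-1}\Theta_\pi\subset\Theta_{\pi'},\qquad h_{\pi'}(A_e^{-1}\tau)=A_e^{\mathsf T}h_\pi(\tau).$$
The images coming from the two arrows into $\pi'$ are the two halves of $\Theta_{\pi'}$ cut out by the hyperplane $\sum\tau_i=0$. Let $\Theta'_{\pi'}$ be the half coming from the arrow of type $-$. The density of $\nu$ on $X_\pi$ is
$$\rho(\lambda)=c_{\mathcal R}\operatorname{vol}\{\tau\in\Theta'_\pi:\langle\lambda,h_\pi(\tau)\rangle\le1\}.\tag{1}$$
This formula makes sense on all of $\mathbb R^d_+$. It is homogeneous of degree $-d$ and decreasing in each coordinate. In particular, $\rho\gtrsim1$ on $X$.

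The set $\Omega_\pi=\{\tau\in\Theta'_\pi:|h_\pi(\tau)|\le1\}$ is bounded. Fix a closed ball $O_\pi$ in its interior. For a word $w$, define
$$\Theta_w=A_w^{-1}\Theta'_{s(w)},\qquad m_w=\operatorname{vol}(\Theta_w\cap\Omega_{e(w)}),\qquad S_w=a_w^{-1}A_w^{-1}O_{s(w)}.$$
Then $\Theta_w\subset\Theta'_{e(w)}$ and $\Theta_{uv}\subset\Theta_v$. Also $\rho(A_w\mathbf 1)=c_{\mathcal R}m_w$, where $\mathbf 1=(1,\dots,1)$.

**Lemma 1.**

(a) *The cones $\Theta_w$ of words with a given length and endpoint are disjoint.*

(b) *We have $S_w\subset\Theta_w\cap\Omega_{e(w)}$, and $|\tau|\asymp1$ on $S_w$. Moreover $\|A_w^{-1}\|\lesssim a_w$.*

(c) *On a fixed compact subset of $X$, we have $|A_w\lambda|\asymp a_w$ and $\rho(A_w\lambda)\asymp m_w$. The logarithms of these two functions, and the maps $t_w$, are uniformly Lipschitz there.*

(d) *We have $a_w^{-d}\asymp\operatorname{vol}S_w\le m_w\lesssim\nu[w]$.*

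(e) *We have $a_u\le a_{uv}\le a_ua_v$. If all entries of $A_\gamma$ are positive, then*
$$a_{u\gamma v}\ge a_ua_v,\qquad m_{u\gamma v}\le m_ua_v^{-d}.\tag{2}$$

(f) *If $|w|=n\ge1$, the largest column sum of $A_w$ is at least $2^{(2n-1)/d}$.*

*Proof.* (a) Prefix each word of length $n$ by the arrow of type $-$ ending at its initial vertex. Each resulting path has $2n+1$ maximal runs of equal type, and its first run is a single arrow. So none of these paths is a proper suffix of another. Read backwards, two distinct paths therefore first differ at two arrows into the same vertex. Those arrows give disjoint half-cones.

(b) Let $\tau=a_w^{-1}A_w^{-1}\tau'$ with $\tau'\in O_{s(w)}$. Then $|h(\tau)|=\langle A_w\mathbf 1,h(\tau')\rangle/a_w$ is a convex combination of the coordinates of $h(\tau')$. It therefore lies in a fixed interval $[c,1]$ with $c>0$. The norm bound follows because $a_w^{-1}A_w^{-1}$ maps a fixed ball into a bounded set.

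(c) Both functions are monotone and homogeneous in $\lambda$, and the coordinates of $\lambda$ are bounded below. The derivative of $t_w$ is $O(a_w/|A_w\lambda|)$.

(d) Use (b), (c) and $\nu[w]=\int_{X_{e(w)}}\rho(A_w\lambda)\,d\lambda$.

(e) Coordinatewise, $\mathbf 1\le A_v\mathbf 1\le a_v\mathbf 1$ and $A_\gamma A_v\mathbf 1\ge a_v\mathbf 1$. Apply $A_u$, and use (1) for the last inequality.

(f) Each arrow adds the column sum of its winner (the longer interval) to that of its loser. During the $i$-th run, the winner and its column sum $x_i$ are constant. This interval loses at the first arrow of the next run. That arrow multiplies the product of all column sums by
$$1+x_{i+1}/x_i\ge2\sqrt{x_{i+1}/x_i}.$$
No arrow decreases the product, and $x_1=1\le x_{2n}$. So the final product is at least $2^{2n-1}$. ∎

Finally, joining $x$ to a fixed compact set by a segment gives $|\phi(x)|\lesssim\|\phi\|_\alpha(1+\log(1/\min_i x_i))$. By [B, section "Estimate of the measure"], $\nu\{\min_i x_i<t\}\lesssim t^c$ for some $c>0$. Thus
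$$\|\phi\|_{L^p(\nu)}\le C_p\|\phi\|_\alpha\qquad(p<\infty).\tag{3}$$

## 3. Recurrence and renewal operators

A Rauzy path is *complete* if every labelled interval wins along it. It is *$k$-complete* if it is a concatenation of $k$ complete paths. We use two published results.

**(F1)** A $(2d-3)$-complete path has a positive matrix [MMY, §1.2.4]. A $(3d-4)$-complete path $\gamma:\pi\to\pi'$ also satisfies $A_\gamma^{-1}(\overline{\Theta_\pi}\setminus\{0\})\subset\Theta_{\pi'}$ [AGY, §4].

**(F2)** ([AGY, §5], restated in [M].) There are $C,\vartheta$, depending only on $d$, with the following property. Let $y\in\mathbb R^d_+$, and let $\lambda$ be uniform in $\{\lambda>0:\langle\lambda,y\rangle<1\}$. For any initial vertex and $t\ge2$, the probability that the Rauzy path of $\lambda$ has a non-complete initial segment $\gamma$ with $\max(A_\gamma^{\mathsf T}y)>t\max y$ is at most $C(\log t)^\vartheta/t$.

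The next lemma combines the argument of [AGY, §6] with Lemma 1(f).

**Lemma 2.** *Let $2^{-1/d}<\kappa<1$. There is a finite set $\Gamma$ of $3d$-complete words whose cylinders are relatively compact in $X$, with the following property. Call a word* free *if it has no subword in $\Gamma$. Then*
$$\sum_{|w|=n,\ w\text{ free}}\nu[w]\lesssim\kappa^{2n}.$$

*Proof.* Write $\kappa=2^{-\eta/d}$ with $0<\eta<1$, and fix $\eta'\in(\eta,1)$. Cut the Rauzy path of a Lebesgue-random $\lambda$ into consecutive minimal complete paths, and group these into blocks of $5d+4$. Let $M_i$ be the largest column sum after $i$ blocks, and put $y_i=M_i/M_{i-1}$.

Given an initial segment $\gamma$, the continuation has the law in (F2) with $y=A_\gamma^{\mathsf T}\mathbf 1$. One arrow at most doubles the largest column sum. Applying (F2) $5d+4$ times gives $\mathbb E(y_i^{\eta'}\mid\text{earlier blocks})\le C$. So for a large $N$,
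$$\mathbb E(y_i^\eta1_{y_i>N}\mid\text{earlier blocks})\le\tfrac12 .$$
If $I$ is the first index with $y_I\le N$, it follows that $\mathbb E M_I^\eta\le2N^\eta$.

After the first $2d$ complete paths of block $I$, all column sums are at least $M_{I-1}$, by (F1). Hence the matrix of the remaining $(3d+4)$-complete path has column sums at most $N$. There are finitely many such paths.

Every complete path contains both types of arrow. So the first two of these $3d+4$ complete paths contain a boundary between syllables in their interior, and so do the last two. The part between these boundaries is a word $\gamma$ which remains $3d$-complete when its first arrow is deleted. By (F1), $[\gamma]$ is relatively compact in $X$.

Let $\Gamma$ consist of the words obtained this way, and put $Y=\bigcup_{\gamma\in\Gamma}[\gamma]$. Lemma 1(f) and Markov's inequality give
$$\operatorname{Leb}\{x:T^jx\notin Y\text{ for }1\le j\le k\}\lesssim\mathbb P\big(M_I\ge2^{(2k-1)/d}\big)\lesssim\kappa^{2k}.$$
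Since $\rho$ is bounded on $Y$, invariance and ergodicity yield
$$\nu\{x:T^jx\notin Y,\ 0\le j<n\}=\sum_{k\ge n}\nu\{x\in Y:T^jx\notin Y,\ 1\le j\le k\}\lesssim\kappa^{2n}.$$
The words in $\Gamma$ have bounded length, so the lemma follows. ∎

Choose $\chi\in C_c^\infty(X)$ with $0\le\chi\le1$ and $\chi=1$ on $Y$. Choose a compact neighbourhood $K\subset X$ of $\operatorname{supp}\chi$ that meets each $X_\pi$ in a convex set with nonempty interior. For $0<s<1/2$, let $\mathcal B^s$ be the Hilbert space of functions in the Sobolev space $H^s$ supported in $K$.

For $n\ge1$ define
$$Q_n=P\big((1-\chi)P\big)^{n-1},\qquad R_n=\chi Q_n.$$
Explicitly,
$$Q_nf=\sum_{|w|=n}\omega_w\cdot f\circ A_w,\qquad\omega_w=\prod_{j=1}^{n-1}(1-\chi)\circ t_{w_{j+1}\cdots w_n}.$$
On $K$ we have $|\nabla\omega_w|\lesssim n$. Also $\omega_w=0$ unless $w$ belongs to the set $F_n$ of words for which $w_2\cdots w_n$ is free. With $E_n=\bigcup_{w\in F_n}[w]$, we have
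$$\sum_{w\in F_n}a_w^{-d}\lesssim\sum_{w\in F_n}m_w\lesssim\nu(E_n)\lesssim\kappa^{2n}.\tag{4}$$
Inserting $1=\chi+(1-\chi)$ between the factors of $P^n$ gives the last-visit and first-visit decompositions
$$P^n=Q_n+\sum_{j=1}^{n-1}Q_{n-j}\,\chi P^j=Q_n+\sum_{j=1}^{n-1}P^{n-j}R_j.\tag{5}$$

Write $\|f\|_{(p)}=\|f/\rho\|_{L^p(\nu)}$. The operator $P$ is a contraction in each of these norms. We write $C^\alpha$ for the Euclidean Hölder space.

**Lemma 3.** *For $1\le p<\infty$,*
$$\|Q_nf\|_{(p)}\lesssim\kappa^{n/p}\|f\|_{(2p)},\qquad\|R_n\|_{\mathcal B^s\to\mathcal B^s}\lesssim n\kappa^n,\qquad\|R_n(\rho\phi)\|_{C^\alpha}\lesssim n\kappa^n\|\phi\|_\alpha .$$

*Proof.* The first bound follows from $|Q_nf|\le P^n(1_{E_n}|f|)$, Hölder's inequality and (4).

For the second, Cauchy–Schwarz, (4) and a change of variables give
$$\int_K\Big(\sum_{w\in F_n}|A_w\lambda|^{-d}|g(t_w\lambda)|\Big)^2d\lambda\lesssim\kappa^{2n}\int_X|g|^2.$$
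Apply this to $g=f$ and to $g=|f|+|\nabla f|$, using Lemma 1(c). It shows that $R_n$ has norm $O(n\kappa^n)$ on both $L^2$ and $H^1$ of the ambient affine hyperplanes. Interpolation gives the bound on $H^s$.

For the third, $\phi\circ t_w$ has Hölder seminorm $O(\|\phi\|_\alpha)$ on $K\cap X_{e(w)}$, because $t_w$ does not expand $D$. Bound its supremum by its oscillation plus the infimum of its modulus. By Lemma 1(c), the term of $R_n(\rho\phi)$ indexed by $w$ then has $C^\alpha$ norm
$$\lesssim n\Big(m_w\|\phi\|_\alpha+\int_{[w]}|\phi|\,d\nu\Big).$$
Sum over $F_n$, and use (3), (4) and Cauchy–Schwarz. ∎

## 4. Averaging and the resonance expansion

For $g\in L^2(\mathbb R^d)$ and $\tau\in\mathbb R^d$, put
$$[g]_s^2=\int|\xi|^{2s}|\hat g(\xi)|^2d\xi,$$
$$[g]_{s,\tau}^2=\int|\xi\cdot\tau|^{2s}|\hat g(\xi)|^2d\xi=c_s\int_{\mathbb R^d}\!\int_{\mathbb R}\frac{|g(\lambda+t\tau)-g(\lambda)|^2}{|t|^{1+2s}}\,dt\,d\lambda .$$

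**Lemma 4.** *Let $w$ range over a set of words with a common length and endpoint. For functions $g_w$ and weights $b_w>0$,*
$$\Big[\sum_wa_w^{-d}g_w\Big]_s^2\lesssim\Big(\sup_{|\xi|=1}\sum_wb_w\int_{S_w}|\xi\cdot\tau|^{-2s}d\tau\Big)\Big(\sum_wb_w^{-1}\int_{S_w}[g_w]_{s,\tau}^2\,d\tau\Big).$$
*If all $b_w=1$, the first factor is $O(1)$.*

*Proof.* By Lemma 1(d),
$$\Big|\sum_wa_w^{-d}\hat g_w(\xi)\Big|\lesssim\sum_w\int_{S_w}|\hat g_w(\xi)|\,d\tau.$$
Apply Cauchy–Schwarz with the weights $b_w|\xi\cdot\tau|^{-2s}$, multiply by $|\xi|^{2s}$, and integrate in $\xi$. This proves the inequality for finite sums. Fatou's lemma extends it to sums converging in $L^2$, as ours will.

For the last assertion, the sets $S_w$ are disjoint subsets of a bounded set, and $2s<1$. ∎

To apply the lemma, we pass from the simplex to the cone. Fix a nonzero $\zeta\in C_c^\infty(1/2,2)$. For a density $f$ supported in $K$, polar coordinates show that the $H^s(\mathbb R^d)$ norm of $\zeta(|\lambda|)f(\lambda)$ is comparable to $\|f\|_{H^s}$. The same holds for any nonzero cutoff in $C_c^\infty(0,\infty)$.

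We work over one endpoint $\pi$ at a time. Put
$$\tilde\chi(\lambda)=\zeta(|\lambda|)\chi(\lambda),\qquad U=\operatorname{supp}\tilde\chi,\qquad N_w=A_w/a_w.$$
The sets $N_wU$ lie in a fixed shell $c\le|\lambda|\le2$. For words of a given length they are disjoint, since $N_wU$ lies in the cone over $[w]$. Finally,
$$N_wS_w=a_w^{-2}O_{s(w)}.\tag{6}$$

**Proposition 5.** *For $f\in\mathcal B^s$ and $n\ge1$,*
$$\|\chi P^nf\|_{H^s}\lesssim2^{-4sn/d}\|f\|_{H^s}+\|f\|_{L^2}.$$

*Proof.* Let $F$ be $f$ times a radial cutoff equal to $1$ on the shell above. Then
$$\tilde\chi P^nf=\sum_wa_w^{-d}g_w,\qquad g_w=\tilde\chi\cdot F\circ N_w.$$
In the double integral for $[g_w]_{s,\tau}^2$, the integrand vanishes unless $\lambda$ or $\lambda+t\tau$ lies in $U$. By symmetry we may restrict to $\lambda\in U$, at the cost of a factor $2$. For $\tau\in S_w$ we have $|\tilde\chi(\lambda+t\tau)-\tilde\chi(\lambda)|\lesssim\min(1,|t|)$. Hence
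$$[g_w]_{s,\tau}^2\lesssim\int_U\!\int_{\mathbb R}\frac{|F(N_w\lambda+tN_w\tau)-F(N_w\lambda)|^2}{|t|^{1+2s}}\,dt\,d\lambda+\int_U|F(N_w\lambda)|^2d\lambda.$$

Integrate over $\tau\in S_w$, and substitute $y=N_w\lambda$, $\tau'=a_w^2N_w\tau$ and $t'=a_w^{-2}t$. Since $d\lambda\,d\tau=dy\,d\tau'$, we obtain
$$\int_{S_w}[g_w]^2_{s,\tau}d\tau\lesssim a_w^{-4s}\int_{O_{s(w)}}\int_{N_wU}\int_{\mathbb R}\frac{|F(y+t'\tau')-F(y)|^2}{|t'|^{1+2s}}\,dt'\,dy\,d\tau'+\int_{N_wU}|F|^2.$$
By disjointness and Lemma 1(f), the sum over $w$ is $\lesssim2^{-8sn/d}\|f\|_{H^s}^2+\|f\|_{L^2}^2$.

Now apply Lemma 4 with $b_w=1$. The remaining bound $\|\chi P^nf\|_{L^2}\lesssim\|f\|_{L^2}$ holds because $P$ contracts $\|\cdot\|_{(2)}$ and $\rho\asymp1$ on $K$. ∎

### Proof of the expansion in Theorem B

**Step 1: a Fredholm family.** Put $r_0=\max(\kappa,2^{-4s/d})$. On $\mathcal B^s$, let $W_0=I$ and $W_n=\chi P^n$. Write $W(z)$, $R(z)$ and $Q(z)$ for the generating series of $W_n$, $R_n$ and $Q_n$. By (5), $W(z)$ is the inverse of $I-R(z)$ as a formal power series. By Lemma 3, $R(z)$ is holomorphic for $|z|<1/r_0$.

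The embedding $\mathcal B^s\subset L^2$ is compact. If finite-rank orthogonal projections $\Pi_k$ increase to the identity of $\mathcal B^s$, then $\|I-\Pi_k\|_{\mathcal B^s\to L^2}\to0$. Apply Proposition 5 to $(I-\Pi_k)f$. It shows that $W_n$ has norm $O(2^{-4sn/d})$ modulo compact operators.

Thus $W(z)$ converges in the Calkin algebra for $|z|<1/r_0$, and inverts $I-R(z)$ there. So $I-R(z)$ is Fredholm in this disc, and it is invertible at $z=0$. By the analytic Fredholm theorem, its inverse is meromorphic in the disc, with finite-rank principal parts.

**Step 2: values in $L^1$.** By (5),
$$\sum_{n\ge1}z^nP^nf=Q(z)f+Q(z)(I-R(z))^{-1}R(z)f.\tag{7}$$
Take $s<\alpha$, so that $C^\alpha$ functions supported in $K$ belong to $\mathcal B^s$. Let $\mathcal L\phi=P(\rho\phi)/\rho$. By (3), (7) and Lemma 3, the series
$$\mathcal L(z)=\sum_{n\ge1}z^n\mathcal L^n:\ H_\alpha\to L^1(\nu)$$
extends meromorphically to $|z|<1/r_0$, with finite-rank principal parts. We can choose $s$ and $\kappa$ to make $r_0$ arbitrarily close to $2^{-\min(4\alpha,1)/d}$.

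**Step 3: values in $L^p$.** Let $1/p=1-1/q$ and $r_0<r_1<1$. Choose a polynomial $b(z)$ that cancels the poles in $|z|\le1/r_1$. The Taylor coefficients of $b(z)\mathcal L(z)$ are $O(r_1^n)$ as operators into $L^1$. By (3), they are $O(1)$ as operators into every $L^{p_1}$ with $p_1<\infty$. By Hölder's inequality, they are $O(r_1^{\theta n})$ as operators into $L^p$, for every $\theta<1/p$.

Hence $\mathcal L(z):H_\alpha\to L^p(\nu)$ is meromorphic for $|z|<r_1^{-1/p}$. Its Laurent coefficients agree with those from Step 2, so its principal parts have finite rank.

Choose the parameters so that $r_1^{1/p}<r$. Cauchy's formula expresses $\mathcal L^n$ as a finite sum of finite-rank operators multiplied by $n^k\mu^n$, plus $O(r^n)$. Pair this with $\psi\in L^q(\nu)$. By mixing, the terms with $|\mu|\ge1$ add up to $\int\phi\,d\nu\int\psi\,d\nu$. This is the required expansion. ∎

Formula (7) also defines a meromorphic family of operators $\mathcal B^s\to L^1$. The same use of Cauchy's formula and mixing gives $\kappa_1<1$, independent of $\alpha$, with $\|P^nf-\rho\int f\|_{(1)}\lesssim\kappa_1^n\|f\|_{H^s}$. Interpolating with the trivial $L^\infty$ bound gives
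$$\Big\|P^nf-\rho\int f\Big\|_{(p)}\lesssim\kappa_1^{n/p}\big(\|f\|_{H^s}+\|f\|_\infty\big),\qquad f\in\mathcal B^s\cap L^\infty.\tag{8}$$

## 5. The lower bounds

Choose a real $\psi\in C_c^\infty(X)$ with $\int\psi\,d\nu=0$ that is not identically zero on any $X_\pi$. Put
$$\phi_n=\sum_{|w|=n}a_w^{-2\alpha}\,1_{[w]}\,\psi\circ T^n.$$
On $[w]$ we have $T^nx=A_w^{-1}x/|A_w^{-1}x|$ and $|A_w^{-1}x|\ge1/a_w$. By Lemma 1(b), the derivative of $T^n$ is $O(a_w^2)$ there.

Each summand is therefore smooth and compactly supported in its cylinder, with supremum $O(a_w^{-2\alpha})$ and gradient $O(a_w^{2-2\alpha})$. Its Euclidean $\alpha$-Hölder norm is thus $O(1)$. The supports are disjoint and $|x-y|\lesssim D(x,y)$, so $\|\phi_n\|_\alpha\lesssim1$. By Lemma 1(c) and (d),
$$\operatorname{Cor}_n(\phi_n,\psi)=\sum_{|w|=n}a_w^{-2\alpha}\int_{X_{e(w)}}\psi(\lambda)^2\rho(A_w\lambda)\,d\lambda\gtrsim Z_n(\alpha).$$
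This proves Theorem A(1).

Given finitely many finite-rank forms $\Phi_j$, we can also require $\Phi_j(\cdot,\psi)=0$ for all $j$. This imposes only finitely many linear conditions on each $\psi|_{X_\pi}$. The last assertion of Theorem B follows. ∎

## 6. Weighted sums over words

From now on fix $\kappa,\Gamma,\chi,K$ as in §3, take $s=1/8$, and let $1/p=1-1/q$. Write $Z_n=Z_n(\alpha)$ and $m(V)=\sum_{v\in V}m_v$.

**Lemma 6.** *There are $\beta,C_0>0$ such that the words $v$ of length $l$ for which $\Theta_v$ has angular diameter greater than $C_0e^{-\beta l}$ have total $m$-mass $O(e^{-\beta l})$.*

*Proof.* Decompose each word as $v=v_0\gamma_1v_1\cdots\gamma_kv_k$, with $\gamma_i\in\Gamma$ and all $v_i$ free. Write $k=k(v)$. By (2) and Lemma 1(d), $m_v\le C^k\prod_im_{v_i}$. Fix $1<z<\kappa^{-2}$. Lemma 2 gives a constant $C_1\geq2$ with
$$\sum_{k(v)=k}z^{|v|}m_v\le C_1^{k+1}.$$
The words of length $l$ with $k(v)\le\eta l$ therefore have mass $O(C_1^{\eta l}z^{-l})$. This is exponentially small if $\eta>0$ is small.

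For the other words, use the Hilbert metrics of the cones $\Theta_\pi$. No map $A_w^{-1}$ expands these metrics. By (F1) and Birkhoff's contraction theorem, each $A_\gamma^{-1}$ with $\gamma\in\Gamma$ has image of finite diameter and is a strict contraction. So $\Theta_v$ has exponentially small Hilbert diameter when $k(v)>\eta l$. The sections $\{|h_\pi|=1\}$ of the cones are bounded, so Hilbert diameter controls angular diameter. ∎

Fix $\varepsilon>0$ such that
$$\varepsilon<\beta/4,\qquad e^\varepsilon\max(\kappa,\kappa_1)^{1/(2p)}<1.\tag{9}$$

**Lemma 7.** *There is $\alpha_0\in(0,1]$ such that the following hold uniformly for $0\le\alpha\le\alpha_0$.*

(a) *$Z_j\lesssim e^{\varepsilon l}Z_{j+l}$ for all $j,l\ge0$. In particular, $Z_l\gtrsim e^{-\varepsilon l}$.*

(b) *For every $k\geq0$ and every set $V$ of words of a common length,*
$$\sum_{|u|=k}\ \sum_{v\in V}a_u^{-2\alpha}a_{uv}^{-d}\lesssim Z_k\,m(V)^{1/2}.$$

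(c) *Let $w|j$ denote the prefix of $w$ of length $j$. For $0\le j\le n$, $\pi\in\mathcal R$ and $|\xi|=1$,*
$$\sum_{|w|=n,\ e(w)=\pi}a_{w|j}^{-2\alpha}\int_{S_w}|\xi\cdot\tau|^{-1/4}\,d\tau\lesssim Z_j.$$

*Proof.* (a) Put
$$Z_l^-(\alpha)=\min_\pi\sum_{|v|=l,\ s(v)=\pi}a_v^{-d-2\alpha}.$$
By Lemma 1(e), this sequence is supermultiplicative, and $Z_{j+l}\ge Z_jZ_l^-$. By Lemma 1(c) and mixing,
$$Z_l^-(0)\gtrsim\min_\pi\operatorname{Leb}(X_\pi\cap T^{-l}K)\gtrsim1\tag{10}$$
for large $l$. Choose $N$ with $Z_N^-(0)>e^{-\varepsilon N}$. By monotone convergence, this inequality persists for $\alpha$ in some interval $[0,\alpha_0]$. Supermultiplicativity then gives $Z_l^-\gtrsim e^{-\varepsilon l}$.

(b) We first claim that
$$\sum_{|u'|=i,\ u'\text{ free}}\ \sum_{v\in V}a_{u'v}^{-d}\lesssim\min\big(\kappa^{2i},m(V)\big)\le\kappa^i\,m(V)^{1/2}.\tag{11}$$
The bound by $\kappa^{2i}$ follows from $a_{u'v}^{-d}\lesssim\nu[u'v]$ and Lemma 2. The bound by $m(V)$ holds because, for fixed $v$, the sets $S_{u'v}$ are disjoint subsets of $\Theta_v\cap\Omega_{e(v)}$.

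By (11) and (a), the free words $u$ contribute $O(Z_km(V)^{1/2})$. Every other $u$ can be written as $u''\gamma u'$, with $\gamma\in\Gamma$ and $u'$ free. By (2),
$$a_u^{-2\alpha}a_{uv}^{-d}\le a_{u''}^{-d-2\alpha}a_{u'v}^{-d}.$$
By (a) and (11), the terms with $|u'|=i$ contribute $O(Z_ke^{\varepsilon i}\kappa^im(V)^{1/2})$. Sum over $i$.

(c) Define
$$\sigma=\sum_{|w|=n,\ e(w)=\pi}a_{w|j}^{-2\alpha}\operatorname{vol}|_{S_w},\qquad\Sigma_l=\{\tau:|\xi\cdot\tau|\le e^{-\beta l}|\tau|\}.$$
We claim that
$$\sigma(\Sigma_l)\lesssim Z_je^{\varepsilon l-\beta l/2}\qquad(l\geq0).\tag{12}$$

If $l>n$, disjointness gives $\sigma(\Sigma_l)\le\operatorname{vol}(\Sigma_l\cap\Omega_\pi)\lesssim e^{-\beta l}$. Since $Z_j\gtrsim e^{-\varepsilon l}$, this proves (12).

If $l\le n$, put $k=\min(j,n-l)$. Then $n-k\ge l$ and $j-k\le l$. Let $V$ consist of the words of length $n-k$, ending at $\pi$, whose cones meet $\Sigma_l$. Apart from the exceptional words of Lemma 6, these cones lie in $\{|\xi\cdot\tau|\le Ce^{-\beta l}|\tau|\}$. They are disjoint, so $m(V)\lesssim e^{-\beta l}$.

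If $S_w$ meets $\Sigma_l$, then the suffix of $w$ of length $n-k$ belongs to $V$. Also $a_{w|j}\ge a_{w|k}$. So (b) gives $\sigma(\Sigma_l)\lesssim Z_ke^{-\beta l/2}$, and (a) gives (12).

On $S_w\cap(\Sigma_l\setminus\Sigma_{l+1})$ we have $|\xi\cdot\tau|^{-1/4}\lesssim e^{\beta l/4}$, because $|\tau|\asymp1$. Sum over $l$, using (12) and $\varepsilon<\beta/4$. ∎

**Lemma 8.** *The limit $\Lambda(\alpha)$ exists for $0\le\alpha\le1$. Uniformly for $\alpha\le\alpha_0$, we have $Z_n\asymp e^{-n\Lambda(\alpha)}$. Moreover, Theorem A(3) holds.*

*Proof.* Joining words by fixed connecting words of length $\ell$ gives $Z_{n+l+\ell}\gtrsim Z_nZ_l$. Also $Z_n\lesssim1$, by Lemma 1(d). Fekete's lemma gives the existence of $\Lambda$ and the bound $Z_n\lesssim e^{-n\Lambda}$.

Now let $\alpha\le\alpha_0$, and consider $w=uv$ with $|u|=n$ and $|v|=l$. By Lemma 7(b), the free words $v$ contribute $O(Z_n\kappa^l)$ to $Z_{n+l}$. Otherwise $v=v'\gamma v''$, with $v'$ free and $\gamma\in\Gamma$. Then
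$$a_w^{-d-2\alpha}\le a_u^{-2\alpha}a_{uv'}^{-d}\,a_{v''}^{-d-2\alpha}.$$
By Lemma 7(a) and (b), the terms with $|v'|=i$ contribute $O(Z_n\kappa^ie^{\varepsilon i}Z_l)$. Thus $Z_{n+l}\lesssim Z_nZ_l$, and Fekete's lemma gives $Z_n\gtrsim e^{-n\Lambda}$.

Finally, fix $M>0$, put $n=\lfloor M/\alpha\rfloor$, and let $\alpha\to0$. If $w_n(x)$ is the initial word of $x$ of length $n$, then $n^{-1}\log a_{w_n(x)}\to2\theta_1$ almost everywhere. Lemma 1(d) and bounded convergence give
$$|Z_n(\alpha)-e^{-4M\theta_1}Z_n(0)|\lesssim\int\big|a_{w_n(x)}^{-2\alpha}-e^{-4M\theta_1}\big|\,d\nu\to0.$$
By (10), $Z_n(0)\asymp1$. Hence $|n\Lambda(\alpha)-4M\theta_1|\le C$ for small $\alpha$, with $C$ independent of $M$. This gives
$$\limsup_{\alpha\to0}|\Lambda(\alpha)/\alpha-4\theta_1|\le C/M.$$
Let $M\to\infty$. ∎

## 7. The sharp upper bound

Let $0<\alpha\le\alpha_0$. Write $\|g\|_*=\|g-\rho\int g\|_{(p)}$, so that $\|g\|_*\le2\|g\|_{(p)}$.

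**Proposition 9.** *If $f\in C^\alpha$ is supported in $\operatorname{supp}\chi$, then $\|P^nf\|_*\lesssim Z_n\|f\|_{C^\alpha}$.*

*Proof.* Assume $\|f\|_{C^\alpha}\le1$.

**Step 1: smoothing adapted to each branch.** Let $f_w$ be a mollification of $f$ at scale $c\,a_w^{-2}$. The fixed constant $c$ is small enough that $\operatorname{supp}f_w\subset K$. Then
$$|f-f_w|\lesssim a_w^{-2\alpha},\qquad|\nabla f_w|\lesssim a_w^{2-2\alpha}.\tag{13}$$
For $n\geq 0$ put $G_n=\sum_{|w|=n}f_w\circ A_w$. On $K$ we have $|P^nf-G_n|\lesssim Z_n$.

Set $\chi_0=1$ and $\chi_j=\chi$ for $j\ge1$. For $n\ge1$ define
$$J_n=\sum_{j=0}^{n-1}Q_{n-j}(\chi_jG_j).$$
Each function $\chi_j(P^jf-G_j)$ is supported in $K$ and is $O(Z_j)$. By (5), Lemma 3, Lemma 7(a) and (9),
$$\|P^nf-J_n\|_{(p)}\lesssim\sum_{j<n}\kappa^{(n-j)/p}Z_j\lesssim Z_n.\tag{14}$$

Put $e_0=G_0$ and $e_n=\chi(G_n-J_n)$ for $n\ge1$. Then $J_1=Pe_0$, and
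$$J_{n+1}=P(\chi G_n)+P((1-\chi)J_n)=PJ_n+Pe_n.$$
Therefore
$$J_n=\sum_{j=0}^{n-1}P^{n-j}e_j.\tag{15}$$

**Step 2: the errors $e_n$ are small in a fixed Sobolev space.** We show that
$$\|e_n\|_{H^{1/8}}+\|e_n\|_\infty\lesssim Z_n.\tag{16}$$
This is clear for $n=0$. For a word $w$ of length $n\geq1$, telescoping gives
$$\sum_{j=0}^{n-1}(\chi_j\circ t_v)\,\omega_v=1,\qquad\text{where }v=w_{j+1}\cdots w_n.$$
Consequently $e_n=\sum_{j<n}e_{n,j}$, with
$$e_{n,j}=\sum_{|u|=j}\ \sum_{v\in F_{n-j}}\chi\,(\chi_j\circ t_v)\,\omega_v\cdot(f_{uv}-f_u)\circ A_{uv}.$$

Work over a fixed endpoint, and write $w=uv$. Then $\zeta(|\lambda|)e_{n,j}=\sum_wa_w^{-d}g_w$, where
$$g_w=\tilde\chi\,(\chi_j\circ t_v)\,\omega_v\cdot(f_w-f_u)\circ N_w.$$
Since $a_u\le a_w$, (13) gives the following bounds on the shell containing $N_wU$:
$$|f_w-f_u|\lesssim a_u^{-2\alpha},\qquad|\nabla(f_w-f_u)|\lesssim a_w^2a_u^{-2\alpha}.$$
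For $\tau\in S_w$, (6) gives $|N_w\tau|\lesssim a_w^{-2}$. The other factors of $g_w$ are bounded and have gradient $O(n-j)$ on $U$. Hence
$$|g_w|\lesssim a_u^{-2\alpha},\qquad|\partial_\tau g_w|\lesssim(n-j)a_u^{-2\alpha}.$$
As $g_w$ is supported in the bounded set $U$,
$$[g_w]_{s,\tau}^2\lesssim\|g_w\|_{L^2}^2+\|\partial_\tau g_w\|_{L^2}^2\lesssim(n-j)^2a_u^{-4\alpha}.$$

By Lemma 7(b) and (4),
$$\sum_{|u|=j}\ \sum_{v\in F_{n-j}}a_u^{-2\alpha}a_{uv}^{-d}\lesssim\kappa^{n-j}Z_j.\tag{17}$$
This gives $\|e_{n,j}\|_\infty\lesssim\kappa^{n-j}Z_j$.

Now apply Lemma 4 with $b_w=a_u^{-2\alpha}$. Its first factor is $O(Z_j)$, by Lemma 7(c). Its second factor is $O((n-j)^2\kappa^{n-j}Z_j)$, by (17). Thus
$$\|e_{n,j}\|_{H^{1/8}}+\|e_{n,j}\|_\infty\lesssim(n-j)\kappa^{(n-j)/2}Z_j.$$
Summing over $j$, with Lemma 7(a) and (9), proves (16).

**Step 3: conclusion.** By (8), (15) and (16),
$$\|J_n\|_*\lesssim\sum_{j<n}\kappa_1^{(n-j)/p}Z_j\lesssim Z_n.$$
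Together with (14), this proves the proposition. ∎

**Proof of Theorem A(2).** Apply the second decomposition in (5) to $\rho\phi$. By (3), Lemma 3, Proposition 9 and Lemma 7(a),
$$\|P^n(\rho\phi)\|_*\lesssim\Big(\kappa^{n/p}+\sum_{j=1}^{n-1}j\kappa^jZ_{n-j}\Big)\|\phi\|_\alpha\lesssim Z_n\|\phi\|_\alpha.$$
Since $|\operatorname{Cor}_n(\phi,\psi)|\le\|P^n(\rho\phi)\|_*\|\psi\|_{L^q(\nu)}$, we get $\mathcal C_n(\alpha,q)\lesssim Z_n$. Section 5 gives the reverse inequality, and Lemma 8 gives $Z_n\asymp e^{-n\Lambda(\alpha)}$. ∎

**Proof of Corollary C.** The observables in question satisfy $\|\phi\|_\alpha\lesssim L^\alpha$. By Theorem A(2), the supremum is $O(L^{\alpha-b\Lambda(\alpha)})$. If $4\theta_1b>1$, the exponent is negative for small $\alpha$, by Theorem A(3).

Suppose $4\theta_1b<1$. Take $\psi$ as in §5 with $|\psi|\le1$, and put
$$\phi=\sum_{|w|=n,\ a_w^2\le cL}1_{[w]}\,\psi\circ T^n.$$
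For a small fixed $c$, this function is $L$-Lipschitz, by the derivative bound in §5. The union of these cylinders has measure tending to $1$, because $n^{-1}\log a_{w_n(x)}^2\to4\theta_1$ almost everywhere. Hence $\operatorname{Cor}_n(\phi,\psi)\to\int\psi^2d\nu>0$. ∎
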